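\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\dv{\,d\mathrm{vol}}
\def\sR{\mathcal{R}}
\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}

\begin{document}

\title[Ricci flows with bounded Weyl concentration]{Curvature estimates on Ricci flows with bounded Weyl concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20}
\keywords{curvature concentration, Weyl tensor, canonical neighborhoods}

\begin{abstract}
We prove that on a closed odd dimensional Ricci flow whose Weyl tensor stays bounded in $L^{n/2}$, the scalar curvature controls the full curvature tensor pointwise. Its tangent flows are smooth, and are flat, compact or have round cylindrical ends. If the bound is small, Perelman's canonical neighborhood theorem holds in every dimension.
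\end{abstract}

\maketitle

\section{Introduction}

The curvature concentration $\int|\Rm|^{n/2}$ is the scale invariant size of the curvature of an $n$-manifold, and it is natural to ask how much geometry it controls. Chan and Lee \cite{CL} used the Ricci flow to prove that a complete manifold with $\Ric\geq 0$, Euclidean volume growth and small curvature concentration is Euclidean. Their motivating question was what happens when the concentration is only bounded. Here parity enters. Flatness persists in odd dimensions by the work of Bando--Kasue--Nakajima \cite{BKN} and Cheeger \cite{Cheeger}, while the Eguchi--Hanson metric is a counterexample in dimension four.

We study the large data question for the Ricci flow itself. With small concentration, a non-collapsed flow obeys curvature estimates and forms no singularity \cite{Ye,CCL,CHL}. Other scale invariant integral conditions which exclude singularities can be found in \cite{DM}. To describe singularities one needs a weaker quantity, since a long neck already has large curvature concentration. We use the conformally invariant part
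$$\Lambda(t)=\int_M|W(g(t))|^{\frac n2}\dv_{g(t)},$$
where $W$ is the Weyl tensor, and call it the \emph{Weyl concentration}. It vanishes on the neckpinches of \cite{AK} and on all three dimensional flows.

In dimension three, the scalar curvature $\sR$ controls $\Rm$ by the Hamilton--Ivey estimate \cite{Ham95,Ivey}, and regions of high curvature are described by Perelman's canonical neighborhood theorem \cite{Per}. Both fail in higher dimensions, where a closed flow can even become singular with bounded scalar curvature \cite{OAI}. Extensions are known under pointwise hypotheses: positive isotropic curvature \cite{Brendle}, vanishing Weyl tensor \cite{Zhang,CM,CMM}, or pointwise control of $W$ \cite{XCao}. Our main result needs only an integral bound on $W$, of any size, and no sign condition on the curvature. Below, $\nu(M,g,\tau)=\inf_{0<s\leq\tau}\mu(g,s)$ is Perelman's entropy, which is finite on every closed manifold.

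\begin{thm}\label{thm:main}
Let $M^n$, $n\geq5$, be a closed manifold which has odd dimension or is an integral homology sphere. Let $g(t)$, $t\in[0,T)$, be a Ricci flow on $M$ with
\begin{enumerate}
\item[(i)] $\nu(M,g(0),2T)\geq -Y$;
\item[(ii)] $\Lambda(t)\leq\Lambda$ for all $t\in[0,T)$.
\end{enumerate}
Then for each $k\geq0$ there is $C=C(n,k,Y,\Lambda)$ such that on $M\times(0,T)$,
$$|\nabla^k\Rm|\leq C\left(\sR_++t^{-1}\right)^{1+\frac k2}.$$
\end{thm}

In particular, such a flow extends as long as its scalar curvature is bounded, and $\max\sR\geq c(T-t)^{-1}$ near a singular time $T$. We also obtain a description of the tangent flows, in the sense of Bamler \cite{B3}.

\begin{thm}\label{thm:tangent}
In the setting of Theorem~\ref{thm:main} with $T<\infty$, every tangent flow at time $T$ is a smooth complete gradient shrinking soliton $(S,g)$. If $S$ is neither flat nor compact, then it has finitely many ends, and for any $z_j\to\infty$ a subsequence of $(S,\sR(z_j)g,z_j)$ converges smoothly to a round cylinder $\R\times S^{n-1}/\Gamma$.
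\end{thm}

For small Weyl concentration no condition on $M$ is needed. Recall that a $\kappa$-solution is a complete non-flat ancient flow with bounded non-negative curvature operator which is $\kappa$-noncollapsed at all scales.

\begin{thm}\label{thm:small}
Given $n\geq4$ and $Y,\e>0$, there is $\delta>0$ with the following property. Let $(M^n,g(t))$, $t\in[0,T)$, be a closed Ricci flow with $\nu(M,g(0),2T)\geq-Y$ and $\Lambda(t)\leq\delta$ for all $t$. If $|\Rm|(x,t)\geq(\delta t)^{-1}$, then the flow rescaled by $|\Rm|(x,t)$ about $(x,t)$ is $\e$-close in $C^{[1/\e]}$, on $B(x,\e^{-1})\times[-\e^{-1},0]$, to a locally conformally flat $\kappa$-solution, where $\kappa=\kappa(n,Y)$. The time slices of this solution have rotationally symmetric universal covers.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} needs some hypothesis on $M$ in even dimensions. Ricci-flat metrics on the resolution of $T^6/\mathbb Z_3$ which degenerate to the flat orbifold satisfy (i) and (ii) uniformly, but have unbounded curvature. All three theorems are a priori estimates: the bound on $\Lambda(t)$ is assumed along the flow, and we do not claim that it is preserved.
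\end{rem}

The proof has three steps. We first integrate a Hamilton--Ivey type inequality against the conjugate heat kernel. Its error term is $|W|^2$, so limits in which the Weyl concentration disappears have $\Rm\geq0$. The iteration used here comes from the pointwise arguments of B.-L. Chen \cite{Chen} and Z.-H. Zhang \cite{Zhang}. These limits might be incomplete. In the second step we show that they are rotationally symmetric, and use this together with Perelman's cone argument to prove completeness. This gives the estimate wherever the Weyl concentration is locally small. Finally, if the estimate fails for large data, Bamler's theory produces a Ricci-flat singular space. By the second step it has only finitely many singular points, and the parity argument then applies.

\section{Preliminaries on non-collapsed Ricci flows}

We fix $n\geq4$ and $Y$. Unless indicated otherwise, positive constants $c,C$ depend only on these. Manifolds are connected, and $\Box=\partial_t-\Delta_{g(t)}$.

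\subsection{Entropy and the heat kernel}

A closed Ricci flow on $[-T,0]$ is called \emph{non-collapsed} if $\nu(M,g(-T),2T)\geq-Y$. This property is preserved by rescaling and by stopping the flow at an earlier time. A sequence of non-collapsed flows with $T_i\to\infty$ is called \emph{admissible}. The curvature radius
$$\rho(x,t)=\sup\{r>0:|\Rm|(\cdot,t)\leq r^{-2}\text{ on }B_t(x,r)\}$$
is $1$-Lipschitz in $x$. We write $G(x,t;y,s)$ for the heat kernel and $dm_{x,t;s}=G(x,t;\cdot,s)\dv_{g(s)}$. These are probability measures, and
\begin{equation}\label{eq:dual}
\frac{d}{ds}\int_M u\,dm_{x,t;s}=\int_M\Box u\,dm_{x,t;s}.
\end{equation}

\begin{prop}\label{prop:basic}
On a non-collapsed flow, let $-T/2\leq s<t\leq0$, $\tau=t-s$ and $r^2\leq T/2$. Then $\sR(\cdot,s)\geq-n/T$, and the following hold.
\begin{enumerate}
\item[(a)] If $\sR\leq r^{-2}$ on $B_t(x,r)$, or if $r\leq\rho(x,t)$, then $\Vol\, B_t(x,r)\geq cr^n$.
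\item[(b)] If $r\leq\rho(x,t)$, then $|\nabla^k\Rm|\leq C_kr^{-2-k}$ on $B_t(x,r/2)\times[t-cr^2,t]$.
\item[(c)] For each $x$ there is $z$ with $\int d_s^2(z,\cdot)\,dm_{x,t;s}\leq C\tau$ and
$$G(x,t;y,s)\leq C\tau^{-n/2}e^{-d_s^2(z,y)/9\tau}\quad\text{for all }y.$$
\item[(d)] $G(x,t;y,s)\geq(4\pi\tau)^{-n/2}e^{-\ell}$, where $\ell$ is the reduced distance from $(x,t)$ to $(y,s)$.
\item[(e)] If $u$ is $1$-Lipschitz for $g(s)$, then $x\mapsto\int u\,dm_{x,t;s}$ is $1$-Lipschitz for $g(t)$.
\end{enumerate}
\end{prop}

Parts (a) and (d) are due to Perelman \cite{Per}, see also \cite{KL}. Part (b) is the backward pseudolocality theorem \cite[Theorem 2.47]{B3} combined with Shi's estimates. For (c) and (e) see \cite[Section 2, Proposition 3.12, Theorem 7.2]{B1}.

\subsection{Static limits}

An admissible sequence with base points $(x_i,0)$ has a subsequence which $\mathbb F$-converges, and the convergence is smooth on the regular part of the limit \cite{B2,B3}. If the regular part is Ricci-flat, then the limit is a static flow for negative times. We call its time slice $X$ a \emph{static limit}. We need the following facts from \cite[Theorems 2.4--2.6, 2.10, 2.16, 2.18, Lemma 15.16]{B3}, \cite[Theorem 9.31]{B2} and \cite[Theorem 10.2]{B1}.

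\begin{prop}[Bamler]\label{prop:static}
A static limit $X$ is the locally compact metric completion of its regular part $(X_{\rm reg},g_X)$, which is a Ricci-flat $n$-manifold. Moreover:
\begin{enumerate}
\item[(a)] There are embeddings $\phi_i$ of an exhaustion of $X_{\rm reg}$ into $M_i$ such that $\phi_i^*g_i(t)\to g_X$ in $C^\infty_{loc}$ and $d_t(\phi_iz,\phi_iz')\to d_X(z,z')$, locally uniformly in $t<0$.
\item[(b)] If $q$ is singular and $z$ is regular, then $\limsup\rho(\phi_iz,t)\leq Cd_X(z,q)$, locally uniformly in $t<0$.
\item[(c)] At each singular point there is a tangent cone which is a non-Euclidean metric cone and is a static limit of rescalings of the same flows.
\item[(d)] If $X=\R^n$, then $\rho(x_i,0)\to\infty$.
\end{enumerate}
\end{prop}

\subsection{Localization of the Weyl concentration}

We measure $W$ near $(y,t)$ by the scale invariant quantity
$$\E(y,t,r)=r^2\int_{t-2r^2}^{t-r^2}\int_M|W|^2\,dm_{y,t;s}\,ds.$$
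For $n\geq5$ and measurable $\Omega\subset M$, H\"older's inequality and Proposition~\ref{prop:basic}(c) give
\begin{equation}\label{eq:holder}
\begin{split}
(t-s)^2\int_M|W|^2dm_{y,t;s}\leq{}& C\Big(\int_\Omega|W|^{\frac n2}\dv_{g(s)}\Big)^{\frac4n}\\
&+C\Lambda(s)^{\frac4n}\,m_{y,t;s}(M\setminus\Omega)^{1-\frac4n}.
\end{split}
\end{equation}
In the same way, $\E\leq C\sup_s\Lambda(s)^{4/n}$ for all $n\geq4$.

\section{Ricci flows with small Weyl concentration}

\subsection{An integral Hamilton--Ivey estimate}

We regard $\Rm$ as an operator on $2$-forms, equal to the identity on the unit sphere, and let $\lambda$ be its lowest eigenvalue. In an Uhlenbeck frame $\Box\Rm=2Q$, where $Q=\Rm^2+\Rm^\#$, and $\Box\sR=2|\Ric|^2$. Let $a_i$ be the eigenvalues of the Schouten tensor $A$, with eigenbasis $e_i$, and let $\sigma=\sum a_i=\sR/(2n-2)$. If $W=0$, then $\Rm$ and $Q$ are diagonal in the basis $e_i\wedge e_j$, with entries $K_{ij}=a_i+a_j$ and
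\begin{equation}\label{eq:Q}
\begin{split}
Q_{ij}&=K_{ij}^2+\sum_{l\neq i,j}K_{il}K_{jl}\\
&=(n-2)a_ia_j+\sigma(a_i+a_j)+|A|^2-a_i^2-a_j^2.
\end{split}
\end{equation}
The next lemma is a form of the algebraic inequality behind \cite{Zhang}.

\begin{lma}\label{lma:algebra}
If $W=0$, $\lambda=-1$ and $\sR\geq0$, then $|\Ric|^2+\sR\langle Q\xi,\xi\rangle>0$ for every unit $2$-form $\xi$ with $\Rm\,\xi=-\xi$.
\end{lma}

\begin{proof}
As $\Ric\neq0$, we may assume $\sigma>0$. Since $Q$ is diagonal, it suffices to take $\xi=e_1\wedge e_2$ with $a_1\leq a_2\leq\dots\leq a_n$. Write $a_1=-\frac12-x$, $a_2=-\frac12+x$ and $a_l=a_2+y_l$ for $l\geq3$, where $x,y_l\geq0$. Put $p=\sum y_l$ and $q=\sum y_l^2$. Then $\sigma=(n-2)x+p-\frac n2$, and
$$Q_{12}=1+\sum_{l\geq3}(y_l-1)(2x+y_l-1)=q+2xp-1-2\sigma\geq q-1-2\sigma.$$
Since $\Ric_{11}=p-(n-1)$,
$$|\Ric|^2\geq\frac{(\sR-\Ric_{11})^2}{n-1}\geq4(n-1)\sigma^2+4\sigma(n-1-p).$$
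Using $2p\leq n-2+q$, we conclude that
$$|\Ric|^2+\sR\, Q_{12}\geq2\sigma\big((n-1)(1+q)-2p\big)\geq2\sigma.\qedhere$$
\end{proof}

For $k\geq0$ let $u_k=\max\{0,-\sR-k\lambda\}$.

\begin{lma}\label{lma:evolution}
For each $k_0$ there are $\theta,c,C>0$, depending on $n$ and $k_0$, such that if $0\leq k'\leq k\leq k_0$ and $k-k'\leq\theta$, then in the sense of distributions
$$\Box u_k\leq-cu_k^2+C\left(u_{k'}^2+|W|^2\right).$$
\end{lma}

\begin{proof}
It suffices to prove this in the barrier sense. Where $u_k=0$, the zero function is a lower barrier. Where $u_k>0$ we have $\lambda<0$, and we scale so that $\lambda=-1$ at the point considered. Take a unit eigenform $\xi$ for $\lambda$, and extend it by parallel transport along radial geodesics and in time. Then $-\sR-k\langle\Rm\,\xi,\xi\rangle$ is a lower barrier. Its image under $\Box$ at the point is $-P$, where $P=2|\Ric|^2+2k\langle Q\xi,\xi\rangle$.

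The triples $(\Rm,\xi,k)$ with $\lambda=-1$, $\sR\leq k$ and $0\leq k\leq k_0$ form a compact set, on which $P$ and $u_k=k-\sR$ are continuous. By Lemma~\ref{lma:algebra}, $P>0$ on the subset where $W=0$ and $u_k=0$. Hence there is $\theta>0$ such that $P\geq\theta$ whenever $|W|\leq\theta$ and $u_k\leq2\theta$. In the remaining cases, $|W|>\theta$ or $u_{k'}>\theta$. Thus $P\geq cu_k^2-C(u_{k'}^2+|W|^2)$ on the whole set.
\end{proof}

\begin{prop}\label{prop:HI}
Suppose that an admissible sequence satisfies $\E(x_i,0,r)\to0$ for every $r>0$. Then for all $k\geq0$ and $a<b<0$,
\begin{equation}\label{eq:HI}
\int_a^b\int_{M_i}\left(u_k^2+|W|^2\right)dm_{x_i,0;t}\,dt\to0.
\end{equation}
In particular, any smooth limit on a backward parabolic neighborhood of $(x_i,0)$ has $W=0$ and $\Rm\geq0$.
\end{prop}

\begin{proof}
The claim holds for $k=0$, since $u_0\leq n/T_i$. Assume it holds for $k'$, and let $k$ be as in Lemma~\ref{lma:evolution}. By \eqref{eq:dual}, the function $y_i(t)=\int u_k\,dm_{x_i,0;t}$ satisfies
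$$y_i'\leq-c\int u_k^2\,dm_{x_i,0;t}+E_i\leq-cy_i^2+E_i,$$
where $E_i\geq0$ and $E_i\to0$ in $L^1_{loc}(-\infty,0)$. Applying ODE comparison to $y_i-\int_s^tE_i$ gives $y_i(a)\leq(c(a-s))^{-1}+\int_s^aE_i$ for $s<a$. Letting $i\to\infty$ and then $s\to-\infty$ shows that $y_i(a)\to0$. Integrating the first inequality over $[a,b]$ now gives \eqref{eq:HI} for $k$. Any $k_0$ is reached in finitely many steps.

On a region of smooth convergence, the heat kernel is locally bounded below at negative times by Proposition~\ref{prop:basic}(d). So the limit has $W=0$ and $\sR+k\lambda\geq0$ for all $k$, which means $\lambda\geq0$.
\end{proof}

\subsection{Limits of time slices}

Consider an admissible sequence with $\rho(x_i,0)=1$ and
\begin{equation}\label{eq:small}
\sup\{\E(y,0,r):y\in B_0(x_i,L),\ 0<r\leq L\}\to0\quad\text{for every }L.
\end{equation}
By Proposition~\ref{prop:basic}(a),(b), the metrics $g_i(0)$ have bounded geometry at scale $\rho$. We apply Cheeger--Gromov compactness on larger and larger balls of $\rho^{-2}g_i(0)$ about $x_i$. A subsequence converges smoothly to a pointed manifold $(N,h,o)$, and the curvature radii converge to a positive $1$-Lipschitz function $\rho$ for which $\rho^{-2}h$ is complete. We call $(N,h,\rho,o)$ a \emph{model}. The metric $h$ is not yet known to be complete. Models have the following properties.

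\begin{enumerate}
\item[(M1)] Near each point, $h$ is the final slice of a local Ricci flow with $W=0$ and $\Rm\geq0$, by Proposition~\ref{prop:HI}. So $h$ is real analytic \cite{Kot}. By the strong maximum principle, either $\sR>0$ everywhere or $N$ is flat.
\item[(M2)] If $N_j$ are models and $z_j\in N_j$, then a subsequence of $(N_j,\rho(z_j)^{-2}h_j,z_j)$ converges to a model, by a diagonal argument. We call it a \emph{limit at $z_j$}.
\item[(M3)] If $h$ is complete and $|\Rm|<r^{-2}$ on $B(z,r)$, then $\rho(z)\geq r$. In particular, a complete model is not flat.
\item[(M4)] On a divergent curve of finite length, $\rho$ is at most the remaining length.
\item[(M5)] No open subset of $N$ is a piece of a non-flat cone.
\end{enumerate}
Properties (M3) and (M4) follow from the construction. Property (M5) is Perelman's observation \cite[Section 12.1]{Per}. Indeed, for the radial field $e$ of a cone we have $\Ric(e,e)=0$ and
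$$(\partial_t\Ric)(e,e)=(\Delta\Ric)(e,e)=2\sum\Ric(\nabla_ie,\nabla_ie)=2r^{-2}\sR>0,$$
which contradicts $\Ric\geq0$ at earlier times.

We will use the following \emph{point picking}. Given $z$ and $L$, replace $z$ by a point of $B(z,L\rho(z))$ at which $\rho<\rho(z)/2$, and repeat for as long as possible. On a complete manifold this stops at a point $z'$ with $d(z,z')\leq2L\rho(z)$, $\rho(z')\leq\rho(z)$ and $\rho\geq\rho(z')/2$ on $B(z',L\rho(z'))$. If $L\to\infty$, a limit at $z'$ has $\rho\geq\frac12$ and is therefore complete.

\subsection{Rotational symmetry and completeness}

\begin{lma}\label{lma:warped}
A model either has constant curvature, or contains an open set on which $h=dr^2+\psi(r)^2g_{S^{n-1}}$.
\end{lma}

\begin{proof}
We work on a local flow from (M1). Since $W\equiv0$, the Weyl part of $Q$ vanishes. So $Q_{ij}+Q_{kl}=Q_{ik}+Q_{jl}$ for distinct indices, and \eqref{eq:Q} gives $(a_i-a_l)(a_j-a_k)=0$. Hence at least $n-1$ of the $a_i$ agree, as was observed in \cite{CM}. If $h$ does not have constant curvature, then near some point $A=bg+\beta\,e\otimes e$ with $\beta\neq0$ and $e$ a unit vector field.

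As $W=0$ and $n\geq4$, the tensor $\nabla A$ is totally symmetric. Put $V=\nabla_ee$. For $Z\perp e$, this symmetry gives
$$Z(b)=0,\qquad\nabla_Ze=\beta^{-1}e(b)Z,\qquad Z(\beta)=\beta\langle V,Z\rangle.$$
Now restrict the evolution equation of $\Ric$ to $e^\perp\times e^\perp$. The time derivative and the reaction term are multiples of $g$ there. Modulo multiples of $g$,
$$\Delta\Ric\equiv2(n-2)\beta\sum_i\nabla_ie\otimes\nabla_ie\equiv2(n-2)\beta\,V\otimes V.$$
Hence $V=0$. It follows that locally $e=\nabla r$, that $b$ and $\beta$ are functions of $r$, and that $h=dr^2+\psi(r)^2\bar g$. By the Gauss equation $\bar g$ has constant curvature, and this constant is at least $(\psi')^2$ because $\Rm\geq0$. It is positive since $h$ is not flat, so we may normalize it to be $1$.
\end{proof}

\begin{lma}\label{lma:complete}
Let $N$ be a model such that, for some $\eta>0$,
\begin{equation}\label{eq:eta}
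\sR\rho^2\geq\eta\quad\text{on }\{\rho<\tfrac12\}.
\end{equation}
Then $h$ is complete, $\inf\rho>0$, the universal cover $\tilde N$ is rotationally symmetric, and $N$ does not have Euclidean volume growth.
\end{lma}

\begin{proof}
By \eqref{eq:eta}, $\rho$ is bounded below on any set where $\sR$ is bounded. If $N$ has constant curvature, it is therefore complete, and it is a spherical space form by (M3). So assume that it does not.

\emph{Step 1: the global form of the metric.} On a simply connected real analytic Riemannian manifold, complete or not, local Killing fields extend globally \cite{Nomizu}. Extend the standard rotation fields $Z_{\alpha}$ from Lemma~\ref{lma:warped} to $\tilde N$. Put $\Pi=\sum Z_\alpha\otimes Z_\alpha$, and define $\psi\geq0$ by $\operatorname{tr}\Pi=(n-1)\psi^2$. On the original open set $\Pi=\psi^2(h-dr^2)$, so $\Pi^2=\psi^2\Pi$ everywhere by analyticity.

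At a zero of $\psi$ all $Z_\alpha$ vanish. Their derivatives then span $\mathfrak{so}(n)$, since a Killing field is determined by its $1$-jet. So the zero is isolated, and we call it a pole. The set $N^\circ=\{\psi>0\}$ is thus connected and simply connected, and on it $\ker\Pi$ is spanned by an analytic unit field $e$. By analyticity, throughout $N^\circ$,
$$d\psi\wedge e=0,\qquad\nabla e=e(\log\psi)\,(h-e\otimes e),$$
and the leaves of $e^\perp$ have curvature $\psi^{-2}$. So $h$ is locally a warped product, and $\psi$ and $\sR$ are constant on each leaf. Consequently $\rho$ is bounded below on each leaf, and the leaves are complete, hence compact. The flow of $e$ makes $N^\circ$ a fiber bundle over a $1$-manifold. Being simply connected,
$$N^\circ=(a,b)\times S^{n-1},\qquad h=dr^2+\psi(r)^2g_{S^{n-1}}.$$
Since $\Rm\geq0$, we have $\psi''\leq0$ and $|\psi'|\leq1$.

\emph{Step 2: if $\psi(z_j)/\rho(z_j)\to\infty$, then any limit at $z_j$ is flat.} Here and below we identify small balls in $N$ with their lifts. After rescaling, $\psi\to\infty$ uniformly on such a ball about $z_j$. The curvature of $e^\perp$ is at most $\psi^{-2}$, and $|\nabla e|\leq C\psi^{-1}$. In the limit $e$ is parallel and $e^\perp$ has zero curvature, so the limit is flat by (M1).

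\emph{Step 3: completeness.} Suppose that an endpoint, say $a$, is finite and is not a pole. Then the radial curves towards $a$ diverge, so $\rho\leq r-a$ by (M4). By \eqref{eq:eta}, limits at points with $r\to a$ are not flat. Step 2 then gives $\psi\leq C\rho\leq C(r-a)$ near $a$, where $C$ may depend on $N$. By concavity $\psi/(r-a)\to v>0$, so $\rho$ is comparable to $r-a$. Hence these non-flat limits contain a piece of the cone $dr^2+v^2r^2g_{S^{n-1}}$, contradicting (M5). Thus $h$ is complete.

\emph{Step 4: the infinite ends.} The ratio $\psi/\rho$ is bounded. Otherwise, point picking with $L=(\psi/\rho)^{1/2}$ gives a complete limit which is flat by Step 2, contradicting (M3). Suppose that $b=\infty$; the case $a=-\infty$ is symmetric. Then $\psi$ is non-decreasing, so $\rho$ is bounded below on this end. This proves $\inf\rho>0$. Let $v=\lim_{r\to\infty}\psi'\in[0,1]$. If $v=1$, then $\psi'\equiv1$ and $N$ is flat, which is impossible. If $0<v<1$, then $\rho$ is comparable to $r$, and a limit at points with $r\to\infty$ violates (M5). So $v=0$, and the volume growth is not Euclidean.
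\end{proof}

\begin{lma}\label{lma:volume}
If a constant rescaling of a complete model has $\Vol\, B(z,1)\geq v$, then $\rho(z)\geq c(n,Y,v)$.
\end{lma}

\begin{proof}
Otherwise there are examples with $\rho(z_j)\to0$. Point picking with $L=\rho(z_j)^{-1/2}$ gives a model with $\rho\geq\frac12$, for which \eqref{eq:eta} holds trivially. It has Euclidean volume growth by the Bishop--Gromov inequality. This contradicts Lemma~\ref{lma:complete}.
\end{proof}

\subsection{Lower bound of the scalar curvature}

\begin{prop}\label{prop:eta}
There is $\eta_0(n,Y)>0$ such that $\sR\rho^2\geq2\eta_0$ on every model. In particular, Lemma~\ref{lma:complete} applies to every model.
\end{prop}

\begin{proof}
Suppose that some model has $\sR\rho^2<\eta$ at a point, which we may take as its base point. Choose $L_i\to\infty$ so slowly that \eqref{eq:small} holds with $L=4L_i$. On $(M_i,g_i(0))$, perform the point picking from $x_i$ with $L=L_i$, but admit only points at which $\sR\rho^2<\eta$. Rescaling by the curvature radius at the resulting points gives a model which satisfies \eqref{eq:eta} and $\sR(o)\leq\eta$. This model is complete by Lemma~\ref{lma:complete}.

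So if the proposition fails, there are complete models $N_j$ with $\rho(o_j)=1$ and $\sR(o_j)\to0$. We have $\Vol\, B(o_j,1)\geq c$. By the Bishop--Gromov inequality and Lemma~\ref{lma:volume}, $\rho\geq c$ on $B(o_j,2)$. A limit at $o_j$ is flat by (M1), and hence $|\Rm|\to0$ uniformly on $B(o_j,2)$ along a subsequence. Then (M3) gives $\rho(o_j)\geq2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:local}
There is $L(n,Y)\geq10$ such that the following holds on any non-collapsed flow with $T\geq L^3$. If $\rho(x,0)\leq1$, and $\E(y,0,r)\leq L^{-1}$ for all $y\in B_0(x,L)$ and $r\leq L$, then $\sR(x,0)\geq\eta_0$.
\end{cor}

\begin{proof}
Counterexamples with $L\to\infty$, rescaled so that $\rho(x,0)=1$, would subconverge to a model with $\sR(o)\leq\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take counterexamples with $\delta_i\to0$. Shift time and rescale so that the points in question are $(x_i,0)$ with $\rho(x_i,0)=1$. The sequence is admissible, and $\E\to0$ uniformly on bounded ranges of times and scales. By Proposition~\ref{prop:eta}, $|\Rm|(x_i,0)$ is comparable to $1$, and the final slices subconverge to a complete model with $\inf\rho>0$. By Proposition~\ref{prop:basic}(b), the flows subconverge on some interval $[-s,0]$ to a complete flow of bounded curvature. Any such limit has $W=0$ and $\Rm\geq0$ by Proposition~\ref{prop:HI}.

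We show that $s$ can be taken arbitrarily large. Suppose $s\leq s_0$, and let constants depend also on $s_0$ and the final slice. Hamilton's Harnack inequality \cite{Ham93} gives $\sR\leq C/(t+s)$. By \cite[Lemma 8.3]{Per} it follows that $d_{-s}\leq d_0+C$. Since volumes decrease in time, $\Vol\, B_{-s}(z,C+1)\geq\Vol\, B_0(z,1)\geq c$ for all $z$. Along a subsequence, either $\rho(x_i,-s)\to\infty$, or the slice at time $-s$ is a rescaled complete model. In the second case $\rho\geq c$ on this slice, by the Bishop--Gromov inequality and Lemma~\ref{lma:volume}. In both cases Proposition~\ref{prop:basic}(b) extends the convergence to $[-s-c,0]$, with $c$ independent of $s\leq s_0$.

The limit is therefore ancient. It has bounded curvature by the Harnack inequality, and it is $\kappa$-noncollapsed by Proposition~\ref{prop:basic}(a). So it is a locally conformally flat $\kappa$-solution whose slices are rescaled models. This contradicts the choice of the sequence.
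\end{proof}

\section{Ricci flows with bounded Weyl concentration}

From now on $n\geq5$.

\subsection{Finiteness of the singular set}

\begin{prop}\label{prop:finite}
A static limit $X$ of an admissible sequence with $\Lambda(t)\leq\Lambda$ has fewer than $J(n,Y,\Lambda)$ singular points.
\end{prop}

\begin{proof}
Let $L$ be as in Corollary~\ref{cor:local}, and let $I=[-2-2L^2,-1]$. The large constants $J$ and $D$ will depend only on $n,Y,\Lambda$. Suppose that $X$ has $J$ singular points. After rescaling the flows by a fixed factor, their mutual distances exceed $2D+3$. Choose a regular point $z_j$ close to each of them, and put $p_j=\phi_i(z_j)$. By Proposition~\ref{prop:static}(a),(b), for large $i$ and all $s\in I$ the balls $\Omega_j(s)=B_s(p_j,D)$ are disjoint, and
\begin{equation}\label{eq:pj}
\rho(p_j,s)\leq1,\qquad|\sR(p_j,s)|<\min\{\eta_0,L^{-2}\}.
\end{equation}
Fix such an $i$, and let $w_j(s)=\int_{\Omega_j(s)}|W|^{n/2}\dv_{g_i(s)}$. Since $\sum_jw_j\leq\Lambda$, some $j$ has $\int_Iw_j\leq|I|\Lambda/J$. By the weak type estimate for the maximal function, there is $t\in[-2,-1]$ with
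\begin{equation}\label{eq:max}
\frac1\tau\int_{t-\tau}^tw_j(s)\,ds\leq\frac{C\Lambda}J\quad\text{for all }0<\tau\leq2L^2.
\end{equation}

Let $0<\tau=t-s\leq2L^2$. Testing the reduced distance with the constant curve at $p_j$ and using \eqref{eq:pj}, we get $G(p_j,t;p_j,s)\geq c\tau^{-n/2}$. So the point $z$ of Proposition~\ref{prop:basic}(c) satisfies $d_s(z,p_j)\leq C\sqrt\tau$. By Proposition~\ref{prop:basic}(e), for all $y\in B_t(p_j,L)$,
$$\int d_s(p_j,\cdot)\,dm_{y,t;s}\leq L+C\sqrt\tau\leq C.$$
Hence $m_{y,t;s}(M_i\setminus\Omega_j(s))\leq C/D$. Now \eqref{eq:holder}, \eqref{eq:max} and Jensen's inequality give
$$\E(y,t,r)\leq C(\Lambda/J)^{\frac4n}+C\Lambda^{\frac4n}D^{\frac4n-1}$$
for all $y\in B_t(p_j,L)$ and $r\leq L$. For large $J$ and $D$ the right side is at most $L^{-1}$. Corollary~\ref{cor:local}, applied to the flow stopped at time $t$, yields $\sR(p_j,t)\geq\eta_0$. This contradicts \eqref{eq:pj}.
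\end{proof}

\subsection{The topological obstruction}

\begin{lma}\label{lma:topology}
Let $M^n$, $n\geq5$, be orientable of odd dimension, or an integral homology sphere. Then no spherical space form $\Sigma=S^{n-1}/\Gamma$ with $\Gamma\neq1$ embeds in $M$ as a two-sided hypersurface.
\end{lma}

\begin{proof}
If $n$ is odd, then $\Sigma=\mathbb{RP}^{n-1}$ is not orientable. So let $n\geq6$ be even. Let $p$ be the least prime dividing $|\Gamma|$, and let $P$ be a Sylow $p$-subgroup. By \cite{Swan}, the $p$-period $d$ of $\Gamma$ is $2$ or $4$ if $p=2$, and it is $2|N(P)/C(P)|$ if $p$ is odd. In the latter case $P$ is cyclic, so $|N(P)/C(P)|$ divides both $p-1$ and $|\Gamma|$, and $d=2$. In all cases $d$ divides $n$, and $2\leq d\leq n-2$.

We use coefficients in $\mathbb Z_{(p)}$. By periodicity \cite[VI.9]{Brown}, the groups $H^{jd}(\Sigma)$ with $0<jd\leq n-2$ are non-trivial finite cyclic $p$-groups, generated by the powers of one class. The hypersurface $\Sigma$ divides $M$ into two compact pieces $M_\pm$, and $H^l(\Sigma)=H^l(M_+)\oplus H^l(M_-)$ for $1\leq l\leq n-2$. So $H^d(\Sigma)$ comes from one side, say $M_+$. Taking powers, so does $H^{n-d}(\Sigma)$, and hence $H^{n-d}(M_-)=0$. But by Alexander duality $H_{n-d-1}(M_-)\cong H^d(M_+)$ is finite and non-trivial, which forces $H^{n-d}(M_-)\neq0$.
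\end{proof}

\subsection{The curvature estimate and the tangent flows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to the orientation cover at most doubles $\Lambda$. It does not decrease the entropy, as one sees by summing the square of a test function over the fibers. So we may assume that Lemma~\ref{lma:topology} applies to $M$. By Proposition~\ref{prop:basic}(b), it suffices to prove
\begin{equation}\label{eq:main}
\rho^{-2}\leq C(n,Y,\Lambda)\left(\sR_++t^{-1}\right).
\end{equation}
If this fails, rescaling gives an admissible sequence with $\Lambda(t)\leq\Lambda$, $\rho(x_i,0)=1$ and $\sR_+(x_i,0)\to0$. By \eqref{eq:dual}, for fixed $s<0$,
$$2\int_s^0\int_{M_i}|\Ric|^2\,dm_{x_i,0;t}\,dt\leq\sR(x_i,0)+\frac n{T_i}\to0.$$
So a subsequence has a static limit $X$.

Suppose that $X$ has a singular point, and let $X'$ be the cone given by Proposition~\ref{prop:static}(c). Its singular set is dilation invariant, and it is finite by Proposition~\ref{prop:finite}. So the link of $X'$ is a smooth closed manifold. By Fatou's lemma $\int_{X'_{\rm reg}}|W|^{n/2}\leq\Lambda$, which on a cone forces $W=0$. As $X'_{\rm reg}$ is Ricci-flat, the link is $S^{n-1}/\Gamma$ with $\Gamma\neq1$. By Proposition~\ref{prop:static}(a) it embeds in some $M_i$ as a two-sided hypersurface, contradicting Lemma~\ref{lma:topology}.

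Thus $X$ is a complete Ricci-flat manifold with $\int_X|\Rm|^{n/2}<\infty$. It has Euclidean volume growth by Proposition~\ref{prop:basic}(a). By \cite[Theorem 1.5]{BKN}, such a manifold is asymptotic to $\R^n/\Gamma$, with $\Gamma$ acting freely on the sphere. Lemma~\ref{lma:topology} gives $\Gamma=1$, and then $X=\R^n$ by volume comparison. This contradicts Proposition~\ref{prop:static}(d), since $\rho(x_i,0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Constants may now depend on $\Lambda$ as well. By \cite[Theorems 2.18, 2.37]{B3}, the time $-1$ slice $S$ of a tangent flow is the metric completion of a smooth manifold on which
$$\Ric+\nabla^2f=\tfrac12g,\qquad\sR+|\nabla f|^2=f,\qquad\sR\geq0.$$
The convergence is smooth on the regular part, and Proposition~\ref{prop:static}(b) holds for $S$ too \cite[Lemma 15.16]{B3}. Since $\sqrt f$ is Lipschitz, $\sR$ is bounded on bounded sets. By \eqref{eq:main}, the limiting curvature radius is bounded below on bounded sets. So $S$ has no singular point.

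Assume that $S$ is non-compact and non-flat. Then $\sR>0$, $f$ is proper \cite{CZ}, and $\int_S|W|^{n/2}\leq\Lambda$. Let $\Phi_s$ be the flow of $\nabla f$. For $t<0$ put $g(t)=|t|\Phi_{-\log|t|}^*g$ and $F=|t|f\circ\Phi_{-\log|t|}$. Then $\nabla_{g(t)}F=\nabla_gf$, and
\begin{equation}\label{eq:F}
\begin{gathered}
\partial_tF=t\sR,\qquad\nabla^2F=\tfrac12g(t)+t\,\Ric,\\
|\nabla F|^2=F-t^2\sR,\qquad\Box F=-\tfrac n2.
\end{gathered}
\end{equation}
Theorem~\ref{thm:main} gives $|\nabla^k\Rm|\leq C_k\sR^{1+k/2}$ on this flow. In particular,
\begin{equation}\label{eq:grad}
|\partial_t\sR^{-1}|+|\nabla\sR^{-1/2}|\leq C.
\end{equation}

\emph{Step 1: $\inf_S\sR(\cdot,-1)>0$.} By \eqref{eq:grad}, $\sR^{-1}$ converges uniformly as $t\to0$. Let $U$ be the open set where the limit is positive. It is invariant under $\Phi_s$, and it is non-empty if the infimum is zero. On $U$, $g(t)$ and $F$ converge smoothly to limits $g_0$ and $F_0$, with $\Phi_s^*g_0=e^sg_0$ and $\sR(g_0)>0$. In particular $\nabla f$ has no zero in $U$. By \eqref{eq:F}, $g_0$ is a cone $dr^2+r^2g_\Sigma$ over $\Sigma=\{r=1\}$, where $r=2\sqrt{F_0}$.

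This cone has finite Weyl concentration by Fatou's lemma, so $W(g_0)=0$. Each component $\Sigma_0$ of $\Sigma$ therefore has constant curvature, which exceeds $1$ because $\sR(g_0)>0$. Since $\sR(g_0)$ is constant on $\Sigma_0$, \eqref{eq:grad} shows that $g_0$-balls of a fixed radius about points of $\Sigma_0$ are relatively compact in $U$. So $\Sigma_0$ is complete, and it is a spherical space form.

Consequently, the lift of $g$ to the universal cover of $(1,\infty)\times\Sigma_0$ is a shrinking soliton asymptotic to the cone $dr^2+v^2r^2g_{S^{n-1}}$, for some $v\in(0,1)$. Kotschwar and Wang \cite[Theorem 1.2, Appendix B]{KW} proved that two shrinking solitons, complete or not, which are asymptotic to the same cone are isometric near infinity. They also constructed a rotationally symmetric soliton end asymptotic to this cone. Thus $W=0$ on an open subset of $S$, and on all of $S$ by analyticity. By \cite{Zhang}, $S$ is then a quotient of $\R^n$, $S^n$ or $\R\times S^{n-1}$. So $\sR$ is a positive constant, a contradiction. This proves Step 1, and it follows that $\rho$ is bounded above on $S$.

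\emph{Step 2: if $z_j\to\infty$, then $(S,\rho(z_j)^{-2}g,z_j)$ subconverges to a model.} Let $\zeta$ be a non-increasing cutoff function with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put $b_j=f(z_j)^{1/2}$ and $\chi_j=\zeta(F/b_j^4)-\zeta(F/b_j)$. By \eqref{eq:F}, $|\Box\chi_j|\leq C/b_j$. Fix $L$. For large $j$ we have $\chi_j=1$ on $B_{-1}(z_j,2L)$.

The function $\chi_j$ has compact support in $S\times[-1-2L^2,-1]$. So we can transplant it to a rescaling of the closed flow which is sufficiently close to the tangent flow. There \eqref{eq:dual} shows that for $y$ within distance $L$ of $z_j$ and $s\geq-1-2L^2$, the measure $m_{y,-1;s}$ has mass at most $CL^2/b_j$ outside the support of $\chi_j$. The integral of $|W|^{n/2}$ over this support is at most
$$\int_{\{f\geq b_j/(1+2L^2)\}}|W|^{\frac n2}\dv_g+o(1),$$
which tends to zero as $j\to\infty$. By \eqref{eq:holder} and the upper bound on $\rho(z_j)$, a diagonal sequence of the closed flows, rescaled by the curvature radius at $z_j$, satisfies \eqref{eq:small}. This proves Step 2. By Proposition~\ref{prop:eta}, the limit is complete and $\rho(z_j)^{-2}$ is comparable to $\sR(z_j)$.

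\emph{Step 3: the ends.} Let $\gamma$ be a ray in $S$. A limit at points $\gamma(s)$ with $s\to\infty$ contains a line. It is non-flat with $\Rm\geq0$ and $W=0$, so by the splitting theorem it is a cylinder $\R\times S^{n-1}/\Gamma$. Thus for large $s$ the point $\gamma(s)$ is the center of an arbitrarily long neck, which $\gamma$ crosses. For a large dimensional constant $D$ and large $s_0$, let
$$E_\gamma=\bigcup_{s\geq s_0}B\big(\gamma(s),D\,\sR(\gamma(s))^{-1/2}\big).$$
For large $s$, a boundary point of the ball about $\gamma(s)$ lies on a cross-section of the neck. This cross-section meets $\gamma$, so the point is interior to $E_\gamma$. Hence $\partial E_\gamma$ is bounded. Also $E_\gamma$ lies within a bounded distance of $\gamma$, so it is a neighborhood of exactly one end.

Now take any sequence of minimizing segments or rays from a fixed point, with lengths tending to infinity. A subsequence converges to a ray $\gamma$. Its members eventually enter $E_\gamma$ at a greater distance than all of $\partial E_\gamma$, and then they cannot leave $E_\gamma$. Applied to rays, this shows that $S$ has finitely many ends. Applied to segments ending at $z_j\to\infty$, it shows that $z_j\in E_\gamma$ along a subsequence. So the limit at $z_j$ is a cylinder.
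\end{proof}

\end{document}
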